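\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[body={17cm,21cm}]{geometry}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\Ad}{{\bf A}_k}
\newcommand{\et}{{\textup{\'et}}}
\newcommand{\desc}{{\rm desc}}

\begin{document}

\title[Descent obstruction over abelian surfaces]
{Insufficiency of the descent obstruction for split fibrations over abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Over every number field we construct a smooth projective variety with no rational point which is fibred into geometrically rational varieties over an abelian surface with Zariski dense rational points. The fibration is surjective on adelic points, and the total space has no \'etale covers, and no Brauer classes on \'etale covers, other than those of the base. Thus every adelic point above a rational point of the base survives descent. A variant has Zariski dense rational points and a failure of weak approximation, at one finite place, which descent does not detect. Both examples come from a reciprocity law for pairs of linearly dependent points on an elliptic curve.
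\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Descent under linear algebraic groups and the Brauer--Manin obstruction on finite \'etale covers cut out the same adelic points. This was proved for smooth projective varieties by Demarche \cite{D} and Skorobogatov \cite{Sk}, and for smooth quasi-projective varieties by Cao, Demarche and Xu \cite{CDX}. Cao \cite{C} showed that iterating descent gives nothing more. Poonen \cite{P} found the first variety whose lack of rational points is not explained in this way, and further examples are due to Harpaz and Skorobogatov \cite{HS}, to Colliot-Th\'el\`ene, P\'al and Skorobogatov \cite{CTPS}, and to Smeets \cite{Sm}. All of these are fibrations over a base whose rational points are not Zariski dense. Berg and Nakahara \cite{BN} gave examples among conic bundles over elliptic curves of positive rank; there every rational fibre lacks a local point. These examples leave room for a fibration theorem when the base has dense rational points and no fibre has a local obstruction. In this paper we show that the descent obstruction is insufficient even then.

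Let $k$ be a number field with ring of adeles $\Ad$, and let $X$ be a smooth projective variety over $k$. We write $X(\Ad)^{\Br}$ for the set of adelic points orthogonal to $\Br(X)=H^2_{\et}(X,\mathbb G_m)$. If $g:X'\to X$ is a torsor under a group $G$ and $\tau\in H^1(k,G)$, let $g_\tau:X'^\tau\to X$ be its twist. One puts
$$X(\Ad)^{\desc}=\bigcap_g\bigcup_{\tau}g_\tau\big(X'^\tau(\Ad)\big),\qquad
X(\Ad)^{\et,\Br}=\bigcap_g\bigcup_{\tau}g_\tau\big(X'^\tau(\Ad)^{\Br}\big),$$
where $G$ runs over linear algebraic groups in the first formula and over finite group schemes in the second. For geometrically integral $X$ the two sets are equal, by the results just quoted. A scheme over a field is \emph{split} if it has a non-empty geometrically integral open subscheme.

Our main results are as follows.

\begin{thm}\label{A} {\rm (Proposition \ref{geometry} and Theorem \ref{hasse})}
Let $E$ be an elliptic curve of rank one over a number field $k$ and let $A=E\times E$, so that $A(k)$ is Zariski dense in $A$. There are a smooth, projective, geometrically integral variety $X$ and a morphism $f:X\to A$ with the following properties.
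\begin{enumerate}
\item The generic fibre of $f$ is geometrically rational, and the fibres above points of codimension one are split.
\item The map $X(k_v)\to A(k_v)$ is surjective for every place $v$ of $k$.
\item Every finite \'etale cover of $X$ is of the form $X'=X\times_AA'$ with $A'\to A$ finite \'etale, and the map $\Br(A')\to\Br(X')$ is surjective.
\item One has $X(\Ad)^{\desc}=X(\Ad)^{\et,\Br}=f^{-1}\big(A(\Ad)^{\desc}\big)$. In particular,
$$\emptyset\neq X_z(\Ad)\subseteq X(\Ad)^{\desc}\qquad\text{for every } z\in A(k).$$
\end{enumerate}
Nevertheless $X(k)=\emptyset$.
\end{thm}

Every number field has an elliptic curve of rank one, by Koymans and Pagano \cite{KP} and by Zywina \cite[Theorem 1.1]{Z}. So Theorem \ref{A} gives examples over every number field.

For a fibration over $\mathbb P^1_k$ with rationally connected generic fibre and split fibres, a non-empty Brauer--Manin set on the total space forces a non-empty Brauer--Manin set on some smooth rational fibre. This is the fibration theorem of Harari (\cite{H94}, \cite{H97}, see also \cite[\S 9]{HW}). Its analogue over an abelian surface with dense rational points is false, even if one assumes that the descent set is non-empty: in our example every smooth rational fibre has empty Brauer--Manin set (Corollary \ref{fibres}). On the other hand, $X$ has a zero-cycle of degree one (Proposition \ref{cycle}).

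The same phenomenon occurs on varieties with many rational points.

\begin{thm}\label{B} {\rm (Theorem \ref{weak})}
For $k$ and $A$ as above, there is a fibration $f:X\to A$, with $X$ smooth, projective and geometrically integral, which satisfies {\rm (1)--(4)}, such that $X(k)$ is Zariski dense in $X$ and maps onto $A(k)$, and such that the following holds. For some finite place $v$, there is an open subset of $X(k_v)$ which meets the fibre above every point of $A(k_v)$ and contains no rational point. In particular $X(k)$ is not dense in the image of $X(\Ad)^{\desc}$ in $X(k_v)$.
\end{thm}

The fibre above a rational point of $A$ is designed so that its arithmetic is governed by one Jacobi symbol. This symbol is attached to two divisors on $A$, and the points where they cross prevent it from coming from a Brauer class on any \'etale cover of $X$. Since $E$ has rank one, each rational point of $A$ lies on an elliptic curve through the origin, and we place the crossing points outside all these curves. Quadratic reciprocity and the Euclidean algorithm then show that the symbol is constant on $A(k)$ (Theorem \ref{law}).

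Several ingredients are borrowed. Terjanian \cite{T} and Rotkiewicz \cite{R} computed Jacobi symbols of terms of Lucas and Lehmer sequences by the Euclidean algorithm on the indices, and Theorem \ref{law} is an elliptic relative of their computations. Elliptic divisibility sequences were applied to conic bundles over elliptic curves in \cite{BLRN}. Encoding a condition as a Brauer--Manin obstruction in the fibres of a family goes back to \cite{P2}, and testing valuations with quaternion algebras is familiar from \cite{K}. Residues in codimension two are used as in \cite{AM} and \cite{CTPaSu}. The passage from (3) to (4) follows \cite{P} and \cite{CTPS}.

Our varieties have large dimension and infinite fundamental group. We do not obtain a simply connected example, and the method says nothing when $E$ has rank at least two.

Throughout, $(a,b)$ denotes the Brauer class of a quaternion algebra, and $(a,b)_w\in\{\pm1\}$ is the Hilbert symbol at a place $w$. A finite place is identified with its normalized valuation. We call it \emph{large} if its residue field has odd cardinality greater than $9$. Weil restriction is denoted by $R_{K/k}$. Standard facts on Brauer groups, such as purity and the functoriality of residues, can be found in \cite{CTS}.

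In \S\ref{quadrics} we construct the fibres and determine their local and global points. The Brauer group of a family of such fibres is computed in \S\ref{brauer}. The reciprocity law is proved in \S\ref{reciprocity}, and Theorems \ref{A} and \ref{B} are proved in \S\ref{examples}. Zero-cycles are treated in \S\ref{zero}.

\section{Quadrics and Jacobi symbols}\label{quadrics}

\begin{definition}\label{Y}
Let $F$ be a $\mathbb Q$-algebra and let $a,b\in F^\times$. Let $s,t$ be coordinates on $\mathbb A^2_F$ and consider the seven pairs
$$(e,d)=(1,s),\ (1,as),\ (1,1+s^2),\ (b,s),\ (b,bs),\ (b,1+s^2),\ (b,b).$$
To each pair attach the quadric
\begin{equation}\label{quadric}
x_0^2-ax_1^2=et\,(x_2^2-ad\,x_3^2)
\end{equation}
in $\mathbb A^2_F\times\mathbb P^3$. Let $Y^+(a,b)$ be the fibre product of these seven quadrics over $\mathbb A^2_F$, and let $Y(a,b)\subset Y^+(a,b)$ be the open subscheme where $st(1+s^2)$ is invertible.
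\end{definition}

The scheme $Y(a,b)$ is smooth over $F$. If $F$ is a field, then $Y(a,b)$ is geometrically rational, because each quadric has the point $(\sqrt a:1:0:0)$.

\begin{lem}\label{points}
Let $F$ be a field of characteristic zero and let $s,t\in F$ satisfy $st(1+s^2)\ne0$. There is an $F$-point of $Y(a,b)$ above $(s,t)$ if and only if
\begin{enumerate}
\item[(i)] $(a,t)$ is split by each of $F(\sqrt s)$, $F(\sqrt{as})$, $F(\sqrt{1+s^2})$, and
\item[(ii)] $(a,bt)$ is split by each of $F(\sqrt s)$, $F(\sqrt{bs})$, $F(\sqrt{1+s^2})$, $F(\sqrt b)$.
\end{enumerate}
These conditions depend on $a$ and $b$ only modulo squares.
\end{lem}

\begin{proof}
The form $\langle1,-a,-et,etad\rangle$ has dimension four and discriminant $d$. Hence it is isotropic over $F$ if and only if it is isotropic over $F(\sqrt d)$ (see \cite[Chapter VII, \S 3]{L}). Over that field it is the norm form of $(a,et)$.
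\end{proof}

Let $K$ be a number field, let $w$ be a place of $K$ and let $a,b\in K_w^\times$. We write
$$I_w(a,b)\subseteq\{\pm1\}$$
for the set of values of $(a,t)_w$ on $Y(a,b)(K_w)$. It depends only on the square classes of $a$ and $b$. It equals $\{1\}$ if $a$ is a square.

\begin{lem}\label{local}
If $w$ is large, then
$$I_w(a,b)=\begin{cases}\{1\}&\text{if $w(a)$ is even,}\\ \{(a,b)_w\}&\text{if $w(a)$ is odd and $w(b)$ is even,}\\ \{\pm1\}&\text{if $w(a)$ and $w(b)$ are odd.}\end{cases}$$
In particular $Y(a,b)(K_w)\neq\emptyset$.
\end{lem}

\begin{proof}
The quaternion division algebra over $K_w$ is split by $K_w(\sqrt d)$ exactly when $d$ is not a square. Suppose that $(a,t)_w=-1$ at a point of $Y(a,b)$. Then $a$, $s$, $as$ and $1+s^2$ are non-squares. As $1+s^2$ is a square when $w(s)\ne0$, the element $s$ is a non-square unit. As $a$ and $as$ are both non-squares, $w(a)$ is odd. In the same way, $(a,bt)_w=-1$ implies that $w(b)$ is odd. Thus $\varepsilon=(a,t)_w$ satisfies
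\begin{equation}\label{signs}
\varepsilon=1\ \text{ if $w(a)$ is even},\qquad \varepsilon=(a,b)_w\ \text{ if $w(b)$ is even}.
\end{equation}

We claim that conversely every sign $\varepsilon$ satisfying \eqref{signs} occurs. Let $\chi$ be the quadratic character of the residue field $\mathbb F_q$. By Hasse's bound,
$$\sum_{s\in\mathbb F_q}\big(1-\chi(s)\big)\big(1-\chi(1+s^2)\big)=q+1+\sum_{s\in\mathbb F_q}\chi(s+s^3)\ \ge\ (\sqrt q-1)^2>4 .$$
The terms with $s(1+s^2)=0$ contribute at most $4$. So there is $s\in K_w$ such that $s$ and $1+s^2$ are non-square units. Choose $t$ with $(a,t)_w=\varepsilon$. If $\varepsilon=-1$, then $w(a)$ is odd, so $as$ is not a square. If $(a,bt)_w=-1$, then $w(b)$ is odd, so $b$ and $bs$ are not squares. The conditions of Lemma \ref{points} therefore hold, which proves the claim. Since $(a,b)_w=1$ when both valuations are even, the lemma follows.
\end{proof}

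For $a,b\in K^\times$, Lemma \ref{local} shows that $I_w(a,b)=\{1\}$ for almost all $w$.

\begin{lem}\label{global}
Let $K/k$ be an extension of number fields and let $a,b\in K^\times$. Then $Y(a,b)(K)\ne\emptyset$ if and only if there is a family $(\varepsilon_w)\in\prod_wI_w(a,b)$ with $\prod_w\varepsilon_w=1$. In this case the $k$-points of $R_{K/k}Y(a,b)$ are Zariski dense.
\end{lem}

\begin{proof}
The condition is necessary by Hilbert reciprocity. Suppose that it holds. Since $\varepsilon_w=1$ whenever $a$ is a square in $K_w$, class field theory for $K(\sqrt a)/K$ gives $t\in K^\times$ with $(a,t)_w=\varepsilon_w$ for all $w$. Let $\Sigma$ be the finite set of places at which $(a,t)$ or $(a,bt)$ is non-trivial. For $w\in\Sigma$, choose a $K_w$-point with coordinates $(s_w,t_w)$ such that $(a,t_w)_w=\varepsilon_w$. Take $s\in K$ with $s(1+s^2)\neq0$, close to $s_w$ for all $w\in\Sigma$. By Lemma \ref{points}, the seven quadrics above $(s,t)$ have points over every completion. By the Hasse--Minkowski theorem they have $K$-points, and so they are $K$-rational.

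The possible choices of $s$ are Zariski dense in $R_{K/k}\mathbb A^1$, and $t$ may be multiplied by any non-zero square. Since the Weil restriction of a $K$-rational variety is $k$-rational, the last assertion follows.
\end{proof}

\section{Brauer groups of fibrations}\label{brauer}

In this section $k$ is any field of characteristic zero and $K$ is a finite \'etale $k$-algebra. Let $B$ be a smooth, projective, geometrically integral surface over $k$. Put $F=k(B)$ and $L=K\otimes_kF$, and let $a,b\in L^\times$.

Each $k$-homomorphism $\sigma:K\to\bar k$ gives rational functions $a_\sigma,b_\sigma$ on $B_{\bar k}$. Let $D_\sigma$ (resp.\ $D'_\sigma$) be the sum of the prime divisors along which $a_\sigma$ (resp.\ $b_\sigma$) has odd order. We make the following assumption.

\begin{itemize}
\item[$(*)$] For every $\sigma$, the divisors $D_\sigma$ and $D'_\sigma$ have no common component, and they meet transversally at some point $p_\sigma$ which does not lie in $D_\tau\cap D'_\tau$ for any $\tau\ne\sigma$.
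\end{itemize}

Put $Z=R_{L/F}Y(a,b)$. Let $f:X\to B$ be a morphism from a smooth, projective, integral $k$-variety whose generic fibre contains $Z$ as a dense open subset.

\begin{lem}\label{dvr}
Let $D$ be a prime divisor of $B$. There are a discrete valuation ring $\mathcal R$ dominating $\mathcal O_{B,D}$ and a point $\zeta\in Z(\Frac\mathcal R)$, such that the ramification index is one and $k(D)$ is algebraically closed in the residue field of $\mathcal R$. If $k=\bar k$, one can arrange that the coordinates $t_\sigma$ of $\zeta$ are
$$t_\sigma=b_\sigma\ \text{ if } D\subseteq D_\sigma,\qquad t_\sigma=1\ \text{ otherwise.}$$
Moreover, the fibre of $f$ above the generic point of $D$ is split.
\end{lem}

\begin{proof}
Let $\mathcal O$ be the completion of $\mathcal O_{B,D}$. Write $K\otimes_k\mathcal O=\prod_j\mathcal O_j$, a product of discrete valuation rings which are finite \'etale over $\mathcal O$. By $(*)$, the valuations of $a$ and $b$ in $\Frac\mathcal O_j$ are not both odd. We define a smooth $\mathcal O_j$-scheme $C_j$ with geometrically integral fibres, such that a point of $C_j$ over a field extension of $\Frac\mathcal O_j$ yields a point of $Y(a,b)$ over the same field.

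Suppose that both valuations are even. Up to squares, $a$ and $b$ are units, and we let $C_j$ be the corresponding smooth conic. A point of $C_j$ splits $(a,b)$, and Lemma \ref{points} applies with $s=t=1$.

Otherwise one of $a,b$ has odd valuation and the other is a unit $u$ times a square. Let $C_j$ be the product of the conic attached to $(-1,u)$ and the curve
$$1+u^2\alpha^4=u\,\alpha'^2,\qquad \alpha\alpha'\neq0 .$$
Given a point of $C_j$, put $s=u\alpha^2$. Both $s$ and $1+s^2$ equal $u$ modulo squares. The class $(a,b)$ is split by $\sqrt a$ and by $\sqrt b$. It is also split by $\sqrt{ab}$, since it then becomes $(u,u)=(-1,u)=0$. Hence Lemma \ref{points} applies with $t=b$ if $a$ has odd valuation, and with $t=1$ if $b$ has odd valuation.

The scheme $\prod_jR_{\mathcal O_j/\mathcal O}C_j$ is smooth over $\mathcal O$ with geometrically integral fibres. Take for $\mathcal R$ its local ring at the generic point of the special fibre. The tautological point over $\Frac\mathcal R$ gives $\zeta$.

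As $f$ is proper, $\zeta$ extends to a $B$-morphism $\Spec\mathcal R\to X$. Let $\xi$ be the image of the closed point. A uniformizer of $\mathcal O_{B,D}$ is a uniformizer of $\mathcal R$, so it is not in $\mathfrak m_\xi^2$. Hence the fibre is smooth at $\xi$. The algebraic closure of $k(D)$ in the function field of the component through $\xi$ embeds in the residue field of $\mathcal R$, so it is $k(D)$. Thus the fibre is split.
\end{proof}

Write $L=\prod_iL_i$ as a product of fields. The coordinate $t$ is a unit on $Z\times_FL_i$, and we put
$$h_i=\cores_{L_i/F}(a,t)\in\Br(Z).$$

\begin{lem}\label{generic}
The restriction to $Z$ of any $\beta\in\Br(X)$ has the form $\beta_0+\sum_in_ih_i$, with $\beta_0\in\Br(F)$ and $n_i\in\{0,1\}$.
\end{lem}

\begin{proof}
Let $Y^{\rm sm}$ be the smooth locus of $Y^+(a,b)\to\mathbb A^2_L$. Taking Weil restrictions, we get a smooth morphism
$$\rho:Z^{\rm sm}=R_{L/F}Y^{\rm sm}\longrightarrow V=R_{L/F}\mathbb A^2$$
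to an affine space over $F$. The variety $Z$ is a dense open subset of $Z^{\rm sm}$. Since $X$ is proper, $\beta$ is unramified along every divisor of $Z^{\rm sm}$.

The generic fibre of $\rho$ is geometrically a product of projective lines. Its geometric Picard group is a permutation module and its geometric Brauer group is zero. By the Hochschild--Serre spectral sequence, $\beta=\rho^*\gamma$ for some $\gamma\in\Br(F(V))$. As $\rho$ is smooth, the residue of $\gamma$ along a prime divisor $\Delta$ of $V$ vanishes in the function field of each component of the fibre above the generic point of $\Delta$.

Where $t\ne0$, the quadrics \eqref{quadric} have rank at least three, so their smooth loci are geometrically integral. Hence the residue is zero unless $\Delta$ is one of the prime divisors $\Delta_i=\{N_{L_i/F}(t)=0\}$. At the generic point of $\Delta_i$ exactly one conjugate of $t$ vanishes, and this determines an embedding $L_i\subset F(\Delta_i)$. The corresponding quadrics become $x_0^2-ax_1^2=0$. So the geometric components of the fibre are defined over $F(\Delta_i)(\sqrt a)$, and the residue of $\gamma$ along $\Delta_i$ is the square class of $a^{n_i}$ for some $n_i\in\{0,1\}$.

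The class $\cores_{L_i/F}(a,t)\in\Br(F(V))$ has residue $a$ along $\Delta_i$ and no other residue on $V$. Therefore $\gamma-\sum_in_i\cores_{L_i/F}(a,t)$ lies in $\Br(V)=\Br(F)$. We conclude because $\Br(Z)$ injects into $\Br(F(Z))$.
\end{proof}

\begin{prop}\label{surjective}
Under assumption $(*)$, the map $f^*:\Br(B)\to\Br(X)$ is surjective.
\end{prop}

\begin{proof}
Let $\beta\in\Br(X)$ and write it as in Lemma \ref{generic}.

Step 1. We show that all the $n_i$ vanish. For this we may extend scalars to $\bar k$. Then
$$\beta=\beta_0+\sum_\sigma n_\sigma\,(a_\sigma,t_\sigma)$$
on $Z$, where $n_\sigma=n_i$ if $\sigma$ belongs to the $i$-th factor. Let $D$ be a prime divisor of $B$, with residue map $\partial_D$, and let $\zeta$ be given by Lemma \ref{dvr}. Since $X$ is proper, $\beta(\zeta)$ lies in $\Br(\mathcal R)$ and has zero residue. The two properties of $\mathcal R$ in Lemma \ref{dvr} then give
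\begin{equation}\label{residue}
\partial_D(\beta_0)=\sum_{\sigma\,:\,D\subseteq D_\sigma}n_\sigma\,\partial_D(a_\sigma,b_\sigma).
\end{equation}

The residue maps form a complex
$$\Br(\bar k(B))\longrightarrow\bigoplus_DH^1(\bar k(D),\mathbb Q/\mathbb Z)\longrightarrow\bigoplus_{p\in B(\bar k)}\mathbb Q/\mathbb Z(-1)$$
(see \cite[\S 1]{Ka}, and \cite[\S 3]{AM}). The second map sends the square class of a function on $D$ to its divisor modulo $2$, computed on the normalization of $D$ and pushed forward to $B$. Near a point $p$, the functions $a_\sigma$ and $b_\sigma$ are, up to squares, local equations of $D_\sigma$ and $D'_\sigma$. So the $p$-component of the image of the family \eqref{residue} is
$$\sum_\sigma n_\sigma\,(D_\sigma\cdot D'_\sigma)_p \pmod 2 .$$
This must vanish for every $p$. Taking $p=p_\sigma$, we get $n_\sigma=0$.

Step 2. We return to the field $k$, and now $\beta=\beta_0$ on $Z$. Evaluating at the point $\zeta$ of Lemma \ref{dvr} shows, as before, that $\partial_D(\beta_0)=0$ for every prime divisor $D$ of $B$. By purity $\beta_0\in\Br(B)$. The classes $\beta$ and $f^*\beta_0$ agree at the generic point of $X$, hence they are equal.
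\end{proof}

\section{A reciprocity law for dependent points}\label{reciprocity}

Let $E$ be an elliptic curve over a number field $k$, given by $y^2=\varphi(x)$ with $\varphi$ a monic cubic polynomial, and let $O$ be its origin. Put
$$K=k(E[3]).$$
By the Weil pairing, $K$ contains the cube roots of unity, so it is totally imaginary.

Let $S$ be a finite set of places of $k$ containing the archimedean places and those above $2$ and $3$, such that outside $S$ the coefficients of $\varphi$ are integral and its discriminant is a unit. Let $S_K$ be the set of places of $K$ above $S$. For $w\notin S_K$ and $P\in E(K)\setminus E[2]$, we have
\begin{equation}\label{support}
w(y(P))\ne0\iff 2P\equiv O\pmod w .
\end{equation}
In particular $y(T)$ is an $S_K$-unit for every point $T$ of order $3$.

For a finite place $v$, the group $E(k_v)$ is profinite. Hence there is an integer $M_0\ge1$ with the following property: for every finite $v\in S$, every $w\mid v$, every $P\in M_0E(k_v)$ and every point $T$ of order $3$,
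\begin{equation}\label{close}
P+T\notin E[2]\qquad\text{and}\qquad y(P+T)/y(T)\in K_w^{\times2}.
\end{equation}
We also require that $M_0$ kill the torsion of $E(k)$, and we put $M=2M_0$.

Call an element of $K^\times$ \emph{neutral} if it is the product of an $S_K$-unit and an element which is a square in $K_w$ for all $w\in S_K$. The neutral elements form a group. By \eqref{close}, it contains $y(P+T)$ for all $P\in M_0E(k)$ and all $T$ of order $3$.

\begin{lem}\label{neutral}
If $\alpha$ and $\alpha'$ are neutral, then $\prod_{w\notin S_K}(\alpha,\alpha')_w=1$.
\end{lem}

\begin{proof}
Let $u,u'$ be $S_K$-units with the same square classes as $\alpha,\alpha'$ at all places of $S_K$. Applying Hilbert reciprocity twice gives
$$\prod_{w\notin S_K}(\alpha,\alpha')_w=\prod_{w\in S_K}(u,u')_w=\prod_{w\notin S_K}(u,u')_w=1. \qedhere$$
\end{proof}

\begin{definition}
A pair $(P,Q)$ of points of $E(K)$ is \emph{admissible} if
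$$P=nR+T,\qquad Q=mR+T',$$
where $R\in M E(k)$, the integers $n,m$ are coprime, and $(T,T')$ is a basis of $E[3]$. For such a pair we define the Jacobi symbol
$$J(P,Q)=\prod_{\substack{w\notin S_K\\ 2P\equiv O\ ({\rm mod}\ w)}}\big(y(P),y(Q)\big)_w .$$
\end{definition}

For an admissible pair, $mP-nQ=mT-nT'$ has order $3$, and so does its reduction at any $w\notin S_K$. Consequently
\begin{equation}\label{coprime}
\text{there is no $w\notin S_K$ with } 2P\equiv2Q\equiv O \pmod w .
\end{equation}

\begin{thm}\label{law}
For every admissible pair one has $J(P,Q)=1$.
\end{thm}

\begin{proof}
The group ${\rm GL}_2(\mathbb Z)$ acts on the set of admissible pairs. It is generated by the maps $(P,Q)\mapsto(Q,P)$ and $(P,Q)\mapsto(P,Q+P)$. We show that both preserve $J$.

Step 1. By \eqref{support}, \eqref{coprime} and Lemma \ref{neutral},
$$J(P,Q)\,J(Q,P)=\prod_{w\notin S_K}\big(y(P),y(Q)\big)_w=1 .$$

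Step 2. We compare $J(P,Q+P)$ with $J(P,Q)$. Write $R=2R'$ with $R'\in M_0E(k)$, and put $P'=nR'-T$. Then $P=2P'$, and $y(P')$ is neutral.

Let $w\notin S_K$ satisfy $2P\equiv O\pmod w$, and denote reduction by a bar. By \eqref{support} and \eqref{coprime}, both $y(Q)$ and $y(Q+P)$ are units at $w$. If $\bar P=O$, they have the same reduction. Otherwise $\bar P=(\theta,0)$ has order $2$, and translation by $\bar P$ is given by
$$(x,y)\longmapsto\Big(\theta+\frac{\varphi'(\theta)}{x-\theta},\ -\frac{\varphi'(\theta)\,y}{(x-\theta)^2}\Big).$$
The point $\bar P'$ has order $4$, so $\bar P'+\bar P=-\bar P'$. Comparing $x$-coordinates gives $\varphi'(\theta)=(x(\bar P')-\theta)^2$. Hence $y(Q+P)$ equals $-y(Q)$ modulo squares of $K_w$. We obtain
\begin{equation}\label{defect}
J(P,Q+P)=J(P,Q)\prod_{w\in W}\big(y(P),-1\big)_w ,
\end{equation}
where $W$ is the set of places $w\notin S_K$ at which $\bar P$ has order $2$.

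We claim that the product in \eqref{defect} equals $\prod_{w\notin S_K}(y(P)y(P'),-1)_w$. If $w\in W$, then $y(P')$ is a unit, so the factors at $w$ agree. It remains to see that $w(y(P)y(P'))$ is even for $w\notin S_K\cup W$. There are three cases.
\begin{itemize}
\item If $2\bar P\ne O$, then $y(P)$ and $y(P')$ are units.
\item If $\bar P'=O$, then $w(y(P))=w(y(P'))$, because multiplication by $2$ is an automorphism of the formal group.
\item If $\bar P'$ has order $2$, the tangent line at $P'$ has slope $\varphi'(x(P'))/2y(P')$, whose numerator is a unit. So $w(x(P))=-2w(y(P'))$ and $w(y(P))=-3w(y(P'))$.
\end{itemize}
This proves the claim. By Lemma \ref{neutral} the product is $1$, so $J(P,Q+P)=J(P,Q)$.

Step 3. By the Euclidean algorithm, some element of ${\rm GL}_2(\mathbb Z)$ sends $(n,m)$ to $(0,1)$. We may therefore assume that $P$ has order $3$. The product defining $J(P,Q)$ is then empty.
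\end{proof}

\section{The counterexamples}\label{examples}

From now on $E$ has rank one. Put $A=E\times E$ and $K=k(E[3])$, and fix a basis $(T_1,T_2)$ of $E[3]$.

By the existence of primes in ray classes, we can choose $\pi_1\in K^\times$, and then $\pi_2\in K^\times$, with the following properties. They generate the prime ideals of two distinct large places $w_1$ and $w_2$. They are squares at every finite place which is not large. Finally, $\pi_2$ is not a square at $w_1$. We treat two cases together:
$${\rm (I)}\quad (a_0,b_0)=(\pi_1,\pi_2),\qquad\qquad {\rm (II)}\quad (a_0,b_0)=(\pi_1,\pi_1).$$
By Lemma \ref{local}, and because $K$ is totally imaginary,
\begin{equation}\label{origin}
I_w(a_0,b_0)=\{1\}\ \text{ for } w\ne w_1,\qquad
I_{w_1}(a_0,b_0)=\begin{cases}\{-1\}&\text{in case (I),}\\ \{\pm1\}&\text{in case (II).}\end{cases}
\end{equation}

Choose $S$ as in \S\ref{reciprocity}, so that $S_K$ contains $w_1$, $w_2$ and all places which are not large. Let $M$ be the integer chosen there. For $z=(z_1,z_2)\in A$, put
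$$a(z)=a_0\,\frac{y(Mz_1+T_1)}{y(T_1)},\qquad b(z)=b_0\,\frac{y(Mz_2+T_2)}{y(T_2)} .$$
These are rational functions on $A_K$. Let $U\subset A$ be the largest open subset such that $a$ and $b$ are invertible on $U_K$. Definition \ref{Y} gives a smooth quasi-projective $U_K$-scheme $Y(a,b)$. Put
$$X^\circ=R_{U_K/U}\,Y(a,b).$$
This is a smooth, quasi-projective, geometrically integral $k$-variety. Its fibre above $z\in U(k)$ is $R_{K/k}Y(a(z),b(z))$. By Hironaka's theorem, $X^\circ$ has a smooth projective compactification $X$ to which the projection extends as a morphism $f:X\to A$.

If $v\in S$ is finite, then \eqref{close} shows that $A(k_v)=U(k_v)$, and that
\begin{equation}\label{constant}
I_w(a(z),b(z))=I_w(a_0,b_0)\qquad\text{for all } z\in A(k_v)\text{ and } w\mid v .
\end{equation}
In particular $A(k)=U(k)$.

\begin{prop}\label{geometry}
In both cases, $f:X\to A$ has properties {\rm (1)--(4)} of Theorem \ref{A}.
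\end{prop}

\begin{proof}
We first check assumption $(*)$. The function $y$ has odd order exactly at the four points of $E[2]$, and multiplication by $M$ is \'etale. So for $\sigma:K\to\bar k$,
$$D_\sigma=\{z: Mz_1+\sigma T_1\in E[2]\},\qquad D'_\sigma=\{z:Mz_2+\sigma T_2\in E[2]\}.$$
These smooth divisors meet transversally in the non-empty finite set
$$\{z:Mz+\sigma(T_1,T_2)\in A[2]\}.$$
If the sets attached to $\sigma$ and $\tau$ meet, then $\sigma(T_1,T_2)-\tau(T_1,T_2)$ lies in $A[2]\cap A[3]=0$. Since $K=k(T_1,T_2)$, this forces $\sigma=\tau$. Thus $(*)$ holds.

(1) The variety $Z$ of \S\ref{brauer} is geometrically a product of rational varieties. The second assertion is part of Lemma \ref{dvr}.

(2) Let $z\in U(k_v)$ and $w\mid v$. The variety $Y(a(z),b(z))$ has a $K_w$-point. This is clear if $w$ is complex, follows from \eqref{origin} and \eqref{constant} if $v\in S$ is finite, and follows from Lemma \ref{local} if $v\notin S$. So $f(X(k_v))$ contains the dense subset $U(k_v)$ of $A(k_v)$. It is also compact, hence equal to $A(k_v)$.

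(3) A surjective morphism of smooth complex projective varieties with rationally connected general fibre induces an isomorphism of fundamental groups \cite[Theorem 5.2]{Ko}. Hence $f$ induces an isomorphism of geometric, and therefore of arithmetic, \'etale fundamental groups. This gives the first assertion.

For the second, we may assume that $A'$ is connected. It is then geometrically integral over a finite extension $k'$ of $k$, and $A'\times_{k'}\bar k\to A_{\bar k}$ is finite, \'etale and surjective. So $(*)$ holds for the surface $A'$ over $k'$, the algebra $K\otimes_kk'$ and the pull-backs of $a$ and $b$. Now apply Proposition \ref{surjective} to $X'\to A'$.

(4) By (3), every torsor $X'\to X$ under a finite group scheme is the pull-back of a torsor $A'\to A$, and its twists are $X'^\tau=X\times_AA'^\tau$. By (3) again, $X'^\tau(\Ad)^{\Br}$ is the inverse image of $A'^\tau(\Ad)^{\Br}$. So an adelic point of $X$ lifts to $X'^\tau(\Ad)^{\Br}$ if and only if its image in $A$ lifts to $A'^\tau(\Ad)^{\Br}$. This gives $X(\Ad)^{\et,\Br}=f^{-1}(A(\Ad)^{\et,\Br})$. The \'etale Brauer--Manin sets of $X$ and $A$ equal their descent sets by \cite{D} and \cite{Sk} (see also \cite[Theorem 1.5]{CDX}). The last assertion follows from (2) and the inclusion $A(k)\subseteq A(\Ad)^{\desc}$.
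\end{proof}

The next proposition is where the rank of $E$ enters.

\begin{prop}\label{product}
Let $z\in A(k)$. For each $w\neq w_1$, the set $I_w(a(z),b(z))$ has exactly one element $\varepsilon_w$, and $\prod_{w\neq w_1}\varepsilon_w=1$.
\end{prop}

\begin{proof}
For $w\in S_K\setminus\{w_1\}$ the set is $\{1\}$. This is clear if $w$ is complex, and follows from \eqref{origin} and \eqref{constant} otherwise.

The group $ME(k)$ is cyclic. Let $R$ generate the subgroup spanned by $Mz_1$ and $Mz_2$. Then $Mz_1=nR$ and $Mz_2=mR$ with $n$ and $m$ coprime; if $R=O$, take $(n,m)=(0,1)$. Thus the pair
$$(P,Q)=(Mz_1+T_1,\ Mz_2+T_2)$$
is admissible. Moreover $a(z)=\lambda\,y(P)$ and $b(z)=\mu\,y(Q)$, where $\lambda$ and $\mu$ are $S_K$-units.

Let $w\notin S_K$, and apply Lemma \ref{local}. If $2P\not\equiv O\pmod w$, then $a(z)$ is a unit and the set is $\{1\}$. If $2P\equiv O\pmod w$, then $b(z)$ is a unit by \eqref{coprime}. Whatever the parity of $w(a(z))$, the set then has the single element
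$$(a(z),b(z))_w=(y(P),y(Q))_w\,(y(P),\mu)_w .$$
Since $(y(P),\mu)_w=1$ in the first case, we find
$$\prod_{w\notin S_K}\varepsilon_w=J(P,Q)\prod_{w\notin S_K}(y(P),\mu)_w .$$
This equals $1$ by Theorem \ref{law} and Lemma \ref{neutral}.
\end{proof}

\begin{thm}\label{hasse}
In case {\rm (I)}, one has $X(k)=\emptyset$.
\end{thm}

\begin{proof}
Let $z\in A(k)$. By \eqref{origin} and \eqref{constant}, $I_{w_1}(a(z),b(z))=\{-1\}$. Proposition \ref{product} and Lemma \ref{global} show that $Y(a(z),b(z))$ has no $K$-point.

Suppose that $X$ has a $k$-point above $z$, possibly outside $X^\circ$. As $X$ is smooth, this point is the specialization of a point of $X(k[[r]])$ whose generic point lies in $X^\circ$. We get a $K((r))$-point of $Y(\tilde a,\tilde b)$, where $\tilde a,\tilde b\in K[[r]]^\times$ have constant terms $a(z),b(z)$; here we use that $z\in U(k)$. Modulo squares, $\tilde a$ and $\tilde b$ are equal to their constant terms. By Lemma \ref{points}, $Y(a(z),b(z))$ has a point over $K((r))$, say with coordinates $(s,t)$.

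Let $t_0\in K^\times$ be the leading coefficient of $t$. Over $K((\sqrt r))$, the quotient $t/t_0$ is a square. So the fibre $Y_0$ of $Y(a(z),b(z))$ above $t=t_0$ has a point over $K((\sqrt r))$, hence over $K_w((\sqrt r))$ for every $w$. A local field $K_w$ is large in the sense of Pop, which means that a $K_w$-variety with a point over a Laurent series field over $K_w$ has a $K_w$-point \cite[Proposition 1.1]{Po}. Thus $Y_0(K_w)\neq\emptyset$, and $(a(z),t_0)_w\in I_w(a(z),b(z))$ for all $w$. By Hilbert reciprocity and Lemma \ref{global}, $Y(a(z),b(z))$ has a $K$-point. This is a contradiction.
\end{proof}

\begin{cor}\label{fibres}
In case {\rm (I)}, let $z\in A(k)$ be a point above which $f$ is smooth. Then $X_z(\Ad)\ne\emptyset$ and $X_z(\Ad)^{\Br}=\emptyset$.
\end{cor}

\begin{proof}
The first assertion follows from Proposition \ref{geometry}. The fibres of $f$ are connected, so $X_z$ is a smooth compactification of $X^\circ_z$. By Lemma \ref{local}, the class $\cores_{K/k}(a(z),t)\in\Br(X^\circ_z)$ vanishes on $X_z^\circ(k_v)$ for almost all $v$. A ramified class takes non-zero values at infinitely many places \cite[Th\'eor\`eme 2.1.1]{H94}, so this class lies in $\Br(X_z)$. By Proposition \ref{product}, \eqref{origin} and \eqref{constant}, the sum of its local invariants is $1/2$ on $\prod_vX_z^\circ(k_v)$. By continuity the same holds on $X_z(\Ad)$.
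\end{proof}

\begin{thm}\label{weak}
In case {\rm (II)}, the set $X(k)$ is Zariski dense in $X$ and maps onto $A(k)$. Let $v$ be the place of $k$ below $w_1$. The open set
$$\Omega=\{p\in X^\circ(k_v):\ (a(f(p)),t(p))_{w_1}=-1\}$$
maps onto $A(k_v)$ and contains no rational point.
\end{thm}

\begin{proof}
By \eqref{origin} and \eqref{constant}, for every $z\in A(k_v)$ we have $I_{w_1}(a(z),b(z))=\{\pm1\}$, and $I_w(a(z),b(z))\ne\emptyset$ for the other places $w\mid v$. So $\Omega$ maps onto $A(k_v)$.

Let $z\in A(k)$. By Proposition \ref{product}, Lemma \ref{global} applies with $\varepsilon_{w_1}=1$. Hence the $k$-points of $X^\circ_z$ are Zariski dense in $X^\circ_z$. Since $A(k)$ is Zariski dense in $A$, the first assertion follows.

At any $k$-point of $X^\circ_z$, Hilbert reciprocity and Proposition \ref{product} give
$$(a(z),t)_{w_1}=\prod_{w\ne w_1}(a(z),t)_w=1 .$$
So this point does not lie in $\Omega$.
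\end{proof}

By Proposition \ref{geometry}, every point of $\Omega$ above a rational point of $A$ is the $v$-component of a point of $X(\Ad)^{\desc}$. This completes the proofs of Theorems \ref{A} and \ref{B}.

\section{Zero-cycles}\label{zero}

The two coordinates of a closed point of $A$ need not be dependent, so Theorem \ref{law} does not constrain closed points of higher degree. In fact the obstruction disappears for zero-cycles.

\begin{prop}\label{cycle}
In case {\rm (I)}, the variety $X$ has a zero-cycle of degree one.
\end{prop}

\begin{proof}
The variety $Y(a_0,b_0)$ has a point over $K(\sqrt{a_0})$. By Weil restriction, the fibre of $X^\circ$ above the origin has a zero-cycle of degree $2^{[K:k]}$. It is therefore enough to find a point of $X$ over an extension of odd degree.

Choose a place $u\notin S$ of $k$ and a place $w\mid u$ with $K_w=k_u$, such that the equation $Mz+(T_1,T_2)=0$ has a solution over $K_w$. The map $z\mapsto Mz+(T_1,T_2)$ is \'etale, so the image of $A(k_u)$ contains a neighbourhood of the origin. The function $y$ takes values of odd valuation arbitrarily close to $O$. Hence there is a non-empty open set $\Omega_u\subset U(k_u)$ on which $w(a)$ and $w(b)$ are both odd.

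By Bertini's theorem and weak approximation, there is a smooth, projective, geometrically integral curve $C\subset A$ through the origin $0$ which has a point $z_u\in\Omega_u$. Let $N>2g(C)$ be an odd integer. By Hilbert's irreducibility theorem with weak approximation \cite{E}, there is a $k$-rational divisor $\xi$ in the linear system $|N\cdot 0|$ on $C$ such that:
\begin{itemize}
\item $\xi$ is a closed point and $K'=K\otimes_kk(\xi)$ is a field;
\item at each finite place of $S$, the divisor $\xi$ is close to $N\cdot 0$;
\item at $u$, it is close to a divisor which contains $z_u$ with multiplicity one.
\end{itemize}

Consider $Y(a(\xi),b(\xi))$ over $K'$. At the finite places above $S$, the quotients $a(\xi)/a_0$ and $b(\xi)/b_0$ are close to $1$, hence squares, and there are local points by \eqref{origin}. All other places of $K'$ are complex or large, so there are local points at these places too. At some place above $u$, both $a(\xi)$ and $b(\xi)$ have odd valuation, and by Lemma \ref{local} both signs occur there. Lemma \ref{global} now gives a $K'$-point. Thus $X$ has a point over $k(\xi)$, which has odd degree $N$ over $k$.
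\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M. Artin and D. Mumford, \emph{Some elementary examples of unirational varieties which are not rational}, Proc. London Math. Soc. (3) \textbf{25} (1972), 75--95.

\bibitem{BN} J. Berg and M. Nakahara, \emph{Rational points on conic bundles over elliptic curves}, arXiv:1906.09646.

\bibitem{BLRN} S. Bhakta, D. Loughran, S. L. Rydin Myerson and M. Nakahara, \emph{The elliptic sieve and Brauer groups}, arXiv:2109.03746.

\bibitem{C} Y. Cao, \emph{Sous-groupe de Brauer invariant et obstruction de descente it\'er\'ee}, Algebra Number Theory \textbf{14} (2020), 2151--2183.

\bibitem{CDX} Y. Cao, C. Demarche and F. Xu, \emph{Comparing descent obstruction and Brauer--Manin obstruction for open varieties}, Trans. Amer. Math. Soc. \textbf{371} (2019), 8625--8650.

\bibitem{CTPS} J.-L. Colliot-Th\'el\`ene, A. P\'al and A. N. Skorobogatov, \emph{Pathologies of the Brauer--Manin obstruction}, Math. Z. \textbf{282} (2016), 799--817.

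\bibitem{CTPaSu} J.-L. Colliot-Th\'el\`ene, R. Parimala and V. Suresh, \emph{Lois de r\'eciprocit\'e sup\'erieures et points rationnels}, Trans. Amer. Math. Soc. \textbf{368} (2016), 4219--4255.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem{D} C. Demarche, \emph{Obstruction de descente et obstruction de Brauer--Manin \'etale}, Algebra Number Theory \textbf{3} (2009), 237--254.

\bibitem{E} T. Ekedahl, \emph{An effective version of Hilbert's irreducibility theorem}, S\'eminaire de Th\'eorie des Nombres, Paris 1988--1989, Progr. Math. \textbf{91}, Birkh\"auser, 1990, 241--249.

\bibitem{H94} D. Harari, \emph{M\'ethode des fibrations et obstruction de Manin}, Duke Math. J. \textbf{75} (1994), 221--260.

\bibitem{H97} D. Harari, \emph{Fl\`eches de sp\'ecialisations en cohomologie \'etale et applications arithm\'etiques}, Bull. Soc. Math. France \textbf{125} (1997), 143--166.

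\bibitem{HS} Y. Harpaz and A. N. Skorobogatov, \emph{Singular curves and the \'etale Brauer--Manin obstruction for surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{47} (2014), 765--778.

\bibitem{HW} Y. Harpaz and O. Wittenberg, \emph{On the fibration method for zero-cycles and rational points}, Ann. of Math. (2) \textbf{183} (2016), 229--295.

\bibitem{Ka} K. Kato, \emph{A Hasse principle for two dimensional global fields}, J. reine angew. Math. \textbf{366} (1986), 142--183.

\bibitem{K} J. Koenigsmann, \emph{Defining $\mathbb Z$ in $\mathbb Q$}, Ann. of Math. (2) \textbf{183} (2016), 73--93.

\bibitem{Ko} J. Koll\'ar, \emph{Shafarevich maps and plurigenera of algebraic varieties}, Invent. Math. \textbf{113} (1993), 177--215.

\bibitem{KP} P. Koymans and C. Pagano, \emph{Elliptic curves of rank one over number fields}, arXiv:2505.16910.

\bibitem{L} T. Y. Lam, \emph{Introduction to quadratic forms over fields}, Amer. Math. Soc., 2005.

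\bibitem{P2} B. Poonen, \emph{The set of nonsquares in a number field is diophantine}, Math. Res. Lett. \textbf{16} (2009), 165--170.

\bibitem{P} B. Poonen, \emph{Insufficiency of the Brauer--Manin obstruction applied to \'etale covers}, Ann. of Math. (2) \textbf{171} (2010), 2157--2169.

\bibitem{Po} F. Pop, \emph{Embedding problems over large fields}, Ann. of Math. (2) \textbf{144} (1996), 1--34.

\bibitem{R} A. Rotkiewicz, \emph{Applications of Jacobi's symbol to Lehmer's numbers}, Acta Arith. \textbf{42} (1983), 163--187.

\bibitem{Sk} A. N. Skorobogatov, \emph{Descent obstruction is equivalent to \'etale Brauer--Manin obstruction}, Math. Ann. \textbf{344} (2009), 501--510.

\bibitem{Sm} A. Smeets, \emph{Insufficiency of the \'etale Brauer--Manin obstruction: towards a simply connected example}, Amer. J. Math. \textbf{139} (2017), 417--431.

\bibitem{T} G. Terjanian, \emph{Sur l'\'equation $x^{2p}+y^{2p}=z^{2p}$}, C. R. Acad. Sci. Paris S\'er. A \textbf{285} (1977), 973--975.

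\bibitem{Z} D. Zywina, \emph{Rank one elliptic curves and rank stability}, arXiv:2505.16960.

\end{thebibliography}

\end{document}
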